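# Landau Levels and Laughlin States in Rydberg Lattices with Untruncated Dipolar Hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a static array of Rydberg atoms can realize a homogeneous magnetic field to arbitrary accuracy, with the dipolar exchange interaction kept at all distances. Two lattices with opposite circular transition dipoles and slightly different spacings are interleaved and coupled resonantly. A closed-form condition on their relative height replaces any numerical optimization, and the number of flux quanta equals the difference of their atom numbers. We prove that the lowest band has Chern number one and an arbitrarily large flatness ratio. For every particle number, suitable arrays have a $\nu=1/2$ Laughlin doublet with many-body Chern number one. In the thermodynamic limit, we bound the energy on both sides of $\nu=1/2$ and show that the filling is pinned near this value over a window of chemical potentials. We do not prove a size-independent many-body gap.

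## I. Introduction

A homogeneous magnetic field turns the kinetic energy of charged particles in a plane into flat Landau levels, where repulsive interactions produce fractional quantum Hall liquids such as the Laughlin state [1]. On a lattice, related physics appears in Hofstadter bands [2] and fractional Chern insulators [3]. Neutral atoms require artificial fields, usually generated by rotation, laser-assisted tunneling, or periodic driving [4]. In this work, we ask how accurately a Landau level can be produced by static atomic positions and dipolar interactions.

Rydberg excitations in tweezer arrays are hard-core bosons whose dipolar exchange carries a Peierls phase [5,6]. Numerical studies predict fractional Chern insulators in both static [7,8] and driven [9,10] dipolar arrays. Eix *et al.* [11] obtained a tunable flux from two interleaved lattices, one of which serves as an ancilla. They made the nearest-neighbor model homogeneous by numerical optimization and found a $\nu=1/2$ state in it. The $1/r^3$ tail roughened their bands, however, and its effect on the many-body state was left open. Recently, Wang and Chen [12] coupled two sublattices near resonance. They found uniform flux through the elementary triangles, a flatness ratio (gap over bandwidth) of $8.53$, and numerical evidence for a Laughlin phase. A driven array of alternating rows reaches a ratio of about $38$ [10]. Both values refer to hopping cut off at three lattice spacings. To our knowledge, no static dipolar array has been shown to approach a Landau level with a controlled error.

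Here, we give such an array. We keep the interleaved lattices of Ref. [11], but populate both and work at the edge of their Brillouin zones. There the dipolar field of a row decays exponentially, and the lattice mismatch acts as a uniform vector potential. We bound the full Hamiltonian from above and below by Hamiltonians with exactly homogeneous flux. From these bounds we derive an arbitrarily flat Chern band and its Laughlin ground states. No hopping is truncated, and the direct hopping set to zero in Ref. [11] is retained.

Several ingredients have precedents. Directional near-field coupling of circular dipoles is known in photonics [13] and for Rydberg chains [14]. Momentum offsets between wires underlie coupled-wire constructions [15,16]. Laughlin states have been derived for continuum gases at fixed particle number [17,18]. Our thermodynamic bound makes the zero-counting argument for hard-core bosons [19] quantitative, in the spirit of sampling theory for entire functions [20].

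Section II defines the array, and section III derives the homogeneous field and its error bound. Section IV treats the band structure and section V the many-body problem.

## II. Setup

We consider rows of two-level atoms parallel to the $x$ axis, with row $m$ at $y=md$. The even rows form lattice A. They have spacing $b$, lie at height zero, and host excitations $|-\rangle$. The odd rows form lattice B. They have spacing $c<b$, lie at height $z_0$, and host excitations $|+\rangle$ of opposite helicity. Site $j$ of row $m$ is at $x_{jm}=x_m+jb_m$, where $b_m\in\{b,c\}$. The offsets $x_m$ are arbitrary.

The excitations are hard-core bosons with Hamiltonian $\mathcal H=\sum_{il}H_{il}a_i^\dagger a_l$. For $\mathbf r_i-\mathbf r_l=(\Delta x,\Delta y,\Delta z)$ of length $r$, the Hermitian matrix $H$ is

$$
H_{il}=\begin{cases}
t/r^3, & i\ne l\text{ in the same lattice},\\[2pt]
w\,(\Delta x+i\Delta y)^2/r^5, & i\in{\rm B},\ l\in{\rm A},\\[2pt]
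\tfrac32\zeta(3)\,t/b_m^3, & i=l\text{ in row }m,
\end{cases}\tag{1}
$$

with $t,w>0$. Transition dipoles of equal magnitude give $w=3t$. The last line is a uniform detuning between the lattices, which aligns their band edges. The physical exchange Hamiltonian is $-\mathcal H$, so our ground states are its highest states. Such states have been prepared adiabatically in dipolar Rydberg arrays [21].

Let $\rho=\sqrt{d^2+z_0^2}$ be the distance between adjacent rows, and define

$$
k_0=\frac{\pi}{2b}+\frac{\pi}{2c},\qquad Q=\frac\pi c-\frac\pi b,\qquad u=k_0\rho,\qquad \sigma=\frac d\rho .
$$

We fix the height $z_0$ through

$$
\sigma=\frac{K_1+\sqrt{K_1^2-K_2\,(K_0-K_1/u)}}{K_2},\tag{2}
$$

where the modified Bessel functions are evaluated at $u$. From $K_1/K_0=1+1/(2u)-1/(8u^2)+O(u^{-3})$ and $K_2=K_0+2K_1/u$, we get $\sigma=1-(3-\sqrt6)/(2u)+O(u^{-2})$. The geometry therefore exists for all large $u$.

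We impose twisted boundary conditions with periods $(L,0)$ and $(L',Md)$, and sum the hopping over all images. Here $L=n_{\rm A}b=n_{\rm B}c$, the integers $n_{\rm A},n_{\rm B},M$ are even, and $x_{m+M}=x_m+L'$. Throughout, $C$ denotes positive constants that depend only on $w/t$ and may change from line to line. They do not depend on the system size, the offsets, or the twist angles.

## III. Homogeneous Magnetic Fields from Lattice Mismatch

In this section, we show that low-energy excitations see a homogeneous magnetic field, and we bound all other hopping processes.

Let $\psi_m(k)=(b_m/L)^{1/2}\sum_j\psi_{jm}e^{-ikx_{jm}}$, summed over one period. By Poisson summation, hopping from row $m'$ to another row $m$ contributes $\sum_kA(k)\,\psi_m(k)^*\psi_{m'}(k)$ to $\langle\psi,H\psi\rangle$. The sum runs over all allowed wave numbers, in all Brillouin zones. The amplitude $A$ is the Fourier transform of the hopping along $x$, divided by $\sqrt{b_mb_{m'}}$.

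For rows a distance $\rho'$ apart, the transform of $1/r$ is $2K_0(|k|\rho')$. Since $(\Delta x+i\Delta y)^2/r^5=\frac13(\partial_x+i\partial_y)^2r^{-1}$, hopping from A to B has

$$
\begin{aligned}
A(k)&=-\frac{2wk^2}{3\sqrt{bc}}\;G\!\left(|k|\rho',\,\operatorname{sgn}(k)\frac{\Delta y}{\rho'}\right),\\
G(v,s)&=K_0(v)-K_1(v)/v-2sK_1(v)+s^2K_2(v).
\end{aligned}\tag{3}
$$

Between rows of the same lattice, $A(k)=2t|k|K_1(|k|\rho')/(b_m\rho')$.

Condition (2) says that $G(u,\sigma)=0$, and hence $G(u,-\sigma)=4\sigma K_1(u)$. For adjacent rows with $\Delta y=\pm d$, we thus have

$$
A(\pm k_0)=0,\qquad A(\mp k_0)=-J,\qquad J=\frac{8wk_0^2\,\sigma K_1(u)}{3\sqrt{bc}} .\tag{4}
$$

Each pair of adjacent rows is coupled through only one of the two zone edges.

Within a row, let $\kappa$ be the momentum measured from the zone edge. The dispersion, including the on-site term, is

$$
\epsilon_m(\kappa)=\frac{2t}{b_m^3}\sum_{n\ge1}(-1)^n\,\frac{\cos(n\kappa b_m)-1}{n^3}.
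$$

Its second derivative is $(2t/b_m)\ln[2\cos(\kappa b_m/2)]$. Hence $\epsilon_m'$ is concave on $[0,\pi/b_m]$ and vanishes at both ends, so $\kappa=0$ is the only minimum. With $D=tk_0\ln2/\pi$ and $Q\le k_0$, it follows throughout the zone that

$$
\epsilon_m\ge D\kappa^2/C,\qquad |\epsilon_m-D\kappa^2|\le CD\kappa^2\left(Q/k_0+\kappa^2/k_0^2\right).\tag{5}
$$

We therefore introduce the envelope $\varphi_m(x)$. It is the trigonometric polynomial with $\kappa\in[-\pi/b_m,\pi/b_m)$ that takes the values $e^{i\chi_m}(-1)^j\psi_{jm}/\sqrt{b_m}$ at the sites. The phases $\chi_m$ are fixed below. The map $\psi\mapsto\varphi$ preserves the norm.

Consider a hop from row $m$ to row $m+1$. From A to B it uses $k\approx-k_0$, so $\kappa$ changes from $k+\pi/b$ to $k+\pi/c$. From B to A it uses $k\approx k_0$, so $\kappa$ changes from $k-\pi/c$ to $k-\pi/b$. *In both cases $\kappa$ increases by $Q$.*

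To isolate this process, we keep the constant amplitude $-J$ on $-2\pi/b\le k<0$ for $\Delta y=d$, and on $0\le k<2\pi/b$ for $\Delta y=-d$. This part of $\langle\psi,H\psi\rangle$ is

$$
-J\sum_m\int\varphi_{m+1}^*\,e^{iQx}\,\varphi_m\,dx+{\rm c.c.}\tag{6}
$$

Each term also carries a constant phase $\pi(x_{\rm A}/b-x_{\rm B}/c)$, where $x_{\rm A},x_{\rm B}$ are the offsets of its two rows. We have removed it by the choice of $\chi_{m+1}-\chi_m$, which gives $\chi_{m+M}-\chi_m=QL'm+{\rm const}$.

Equation (6) describes wires in a homogeneous field of strength $Q/d$. The number of flux quanta is

$$
N_\phi=\frac{MQL}{2\pi}=\frac M2\,(n_{\rm B}-n_{\rm A}),\tag{7}
$$

which is the number of B atoms minus the number of A atoms.

To state the error bound, we define

$$
\lambda=\frac1{k_0}\sqrt{\frac JD},\qquad h=\sqrt{\frac{Q}{\lambda k_0}},\qquad \omega=2Jh^2 .\tag{8}
$$

The anisotropy $\lambda$ is of order $u^{-1/4}e^{-u/2}$ and is set by the row distance. The parameter $h$ is tuned independently by the mismatch, and $\omega$ is the cyclotron energy.

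We use magnetic coordinates $\xi=Qx/h$ and $\eta=hm$, with momentum $p=-i\partial_\xi=\kappa/(\lambda hk_0)$. We rescale $\varphi$ so that $\|\varphi\|^2=h\sum_m\int|\varphi_m|^2d\xi$. For each of the two periods $(l_1,l_2)$, the boundary condition becomes

$$
\varphi(\xi+l_1,\eta+l_2)=e^{i\theta+il_1\eta}\,\varphi(\xi,\eta),\tag{9}
$$

where $\theta$ is the corresponding twist angle up to a constant. This is the boundary condition of a torus of area $2\pi N_\phi$ in a unit field. Expression (6) equals $\omega\langle\varphi,V\varphi\rangle-2J\|\varphi\|^2$, with

$$
\langle\varphi,V\varphi\rangle=\frac1{2h}\sum_m\int\left|\varphi_{m+1}-e^{ih\xi}\varphi_m\right|^2d\xi .
$$

**Result 1.** *Let $u$ be large, $h\le2$, and $\varepsilon=u\lambda/h$ small. Then every lattice wavefunction obeys*

$$
\langle\varphi,(T_-+V)\varphi\rangle\le\frac{\langle\psi,(H+2J)\psi\rangle}{\omega}\le\langle\varphi,(T_++V)\varphi\rangle,\tag{10}
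$$

*where*

$$
T_+=\tfrac12p^2+C\varepsilon(1+p^4),\qquad
T_-=\max\left\{\tfrac12p^2-C\varepsilon(1+p^4),\ p^2/C-C\varepsilon\right\}.
$$

On the plane, both bounds commute with $m\to m+1$ and with all magnetic translations $\varphi_m(\xi)\to e^{-ihm\xi_0}\varphi_m(\xi+\xi_0)$. Their flux is thus exactly homogeneous. At fixed $h$, the error $\varepsilon$ decreases exponentially with the row distance.

To prove Eq. (10), we set $k_0=t=1$, so that $Q=\lambda h^2\le1/u$. We apply $|\alpha\beta|\le(|\alpha|^2+|\beta|^2)/2$ to each inter-row term not contained in Eq. (6). These terms are then bounded by a multiplication operator $W_m(\kappa)$. It is the sum of the moduli of the discarded amplitudes, over all other rows and all $k\in\kappa+(2\mathbb Z+1)\pi/b_m$. Every amplitude satisfies

$$
|A(k)|\le C\,f(|k|\rho')/\rho'^2,\qquad f(v)=v^2K_2(v)\le C(1+v)^{3/2}e^{-v},
$$

and $f$ is decreasing. Rows $n$ steps apart have $\rho'\ge n\sigma u$, where $\sigma u=u-O(1)$.

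For $|\kappa|\le1/u$, the two smallest wave numbers lie within $2/u$ of $\pm1$. There, adjacent rows have $|A'|\le CuJ$. By Eq. (4), their discarded amplitudes are at most $CuJ(|\kappa|+Q)$. All higher wave numbers and more distant rows sum to at most $CJe^{-u}$. Since $e^{-u}\le Cu^{1/2}\lambda^2$, we obtain

$$
W_m/\omega\le C\varepsilon(1+|p|).
$$

For $|\kappa|>1/u$, the smallest wave number has modulus $k_*=\pi/b_m-|\kappa|$. Summing over rows gives $W_m\le CJ+Cu^{-2}f(k_*u)$. This is at most $Cu^{-2}$ in general. For $|\kappa|\le1/2$ it is at most $Cu^{-4}$, because then $k_*\ge1/3$. In both cases $W_m\le Cu^{-2}\kappa^2$, that is,

$$
W_m/\omega\le Cu^{-2}p^2 .
$$

In this range $|p|>1/(4\varepsilon)$, so the right side is also at most $C\varepsilon p^4$.

Finally, Eq. (5) gives $\epsilon_m/\omega\ge p^2/C$ and $|\epsilon_m/\omega-p^2/2|\le C\varepsilon(1+p^4)$. For large $u$ and small $\varepsilon$, both $(\epsilon_m\pm W_m)/\omega$ therefore lie between $T_-$ and $T_+$. This proves Result 1.

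The mechanism is already selective at moderate spacings. For $u=3$, $b\approx c$, and $w=3t$, tabulated Bessel functions give $d\approx0.89\,b$, $z_0\approx0.34\,b$, and $J\approx0.99\,w/b^3$. The largest discarded amplitude at the zone edge is the harmonic $3k_0$, at about $1.2\%$ of $J$. These numbers are illustrative, since we do not track the constants $C$.

## IV. Topological Flat Band

We now show that the lowest band approaches the lowest Landau level (LLL). From here on, $u$ is large, $h$ is small, and

$$
u\lambda\le h^3,\tag{11}
$$

so that $\varepsilon\le h^2$. We write $e_0=-2J+\omega/2$.

**Result 2.** *Exactly $N_\phi$ eigenvalues of $H$ lie within $Ch^2\omega$ of $e_0$, and all others exceed $e_0+\omega/4$. The lowest band has Chern number one, in the orientation set by the field.*

The operators $T_\pm+V$ connect the Fourier component $(p,m)$ only to $(p\pm h,m\pm1)$. They thus split into infinite chains labeled by $p_0=p-hm$. Equation (9) identifies $p_0$ with $p_0+Mh$, which leaves $N_\phi$ chains. On each chain, $T_\pm$ is a potential and $V$ is the second difference approximating $-\frac12\partial_p^2$ on a grid of step $h$.

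The LLL of the torus consists of the functions

$$
F(\xi,\eta)=\sum_{p_0}\alpha(p_0)\,e^{i(p_0+\eta)\xi-(p_0+\eta)^2/2},
$$

where Eq. (9) fixes $\alpha(p_0+Mh)$ as a phase times $\alpha(p_0)$. Restricted to the rows, $F$ is a multiple of $g_0=e^{-p^2/2}$ on each chain. By Poisson summation, the restriction preserves the norm up to a factor $1+O(h^2)$. Let $P$ project onto these Gaussians. Taylor expansion of the second difference gives

$$
\|(T_\pm+V-\tfrac12)g_0\|\le Ch^2\|g_0\|.\tag{12}
$$

To bound the second eigenvalue of $T_-+V$ on a chain, we drop the two nonnegative terms of $V$ that connect $|p|\le\sqrt{\pi/2}$ to the outside. Outside, $T_-\ge\pi/4-o(1)$ as $h\to0$. Inside, $T_-\ge-Ch^2$, and there are $n$ points with $nh=\sqrt{2\pi}+O(h)$. The second eigenvalue of $V$ on this segment is $2h^{-2}\sin^2(\pi/2n)=\pi/4+o(1)$. The second eigenvalue of the whole chain is therefore at least $\pi/4-o(1)>3/4$.

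By Eq. (12), $T_-+V-\frac12$ differs by $O(h^2)$ in norm from its compression to the range of $1-P$. That compression is consequently at least $1/4$ on this range. We also have $T_-+V-\frac12\ge p^2/C+V-1$. A convex combination of the two bounds and Eq. (10) yield

$$
\langle g,(1+p^2+V)g\rangle\le C\left[\frac{\langle\psi,(H-e_0)\psi\rangle}{\omega}+Ch^2\|\psi\|^2\right],\qquad g=(1-P)\varphi .\tag{13}
$$

For an upper bound, let $SF$ be the lattice wavefunction whose envelope agrees with $F$ at the sites. Its envelope differs from the restriction of $F$ by an aliasing term $\delta\varphi$, which comes from momenta outside the zone. These momenta have $|p|>1/h$. Applying the Cauchy–Schwarz inequality to the sum over aliases gives

$$
\|(1+p^2)\delta\varphi\|\le C\big\||p|^3\,\mathbf 1_{|p|>1/h}\,F\big\|\le Ch^4\|F\| .
$$

With $\|V\|\le2/h^2$ and Eqs. (10) and (12), we find that $S$ is injective and

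$$
\langle SF,(H-e_0)SF\rangle\le Ch^2\omega\,\|SF\|^2 .\tag{14}
$$

The eigenvalue statements now follow from the min-max principle.

By Eq. (14), no nonzero $SF$ is orthogonal to the lowest band. Applying $S$ and projecting onto that band is therefore an isomorphism, and it is continuous in the twist angles. The band inherits the Chern number one of the LLL [22]. This proves Result 2.

The flatness ratio is at least $\mathcal F=1/(Ch^2)$, which can be made arbitrarily large. The cost is polynomial. Near equality in Eq. (11), we have $u=O(\ln\mathcal F)$, and the number of atoms per flux quantum is $2k_0/Q=O(\mathcal F^{5/2}\ln\mathcal F)$. The cyclotron energy is of order $(t/b^3)\,\mathcal F^{-4}/\ln^2\mathcal F$.

## V. Many-Body Physics

We turn to $N$ excitations at filling $\nu=N/N_\phi$, and measure energies $E$ from $Ne_0$. We assume that every period of the torus has length at least one in magnetic coordinates. Such tori exist for every even $N_\phi$ and arbitrarily small $h$. An example is $n_{\rm B}-n_{\rm A}=2$, $M=N_\phi$, with periods $(2\pi/h,0)$ and $(2,Mh)$.

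Let $\mathcal L$ be the space of symmetric LLL wavefunctions that vanish whenever two particles coincide. We use two standard facts. For $N_\phi=2N$, this Laughlin space has dimension two [23], and its total Chern number over the twist angles is one [22].

**Result 3.** *For every $N\ge2$ there is a constant $C_N$ with the following property. If $\nu=1/2$ and $h\le1/C_N$, the three lowest levels of $\mathcal H$ obey*

$$
|E_1|,|E_2|\le CNh^2\omega,\qquad E_3\ge\frac{\omega}{C_N\ln(1/h)}\tag{15}
$$

*for all twist angles. The doublet has many-body Chern number one. Its states, extended to the continuum as described below, have weight at least $1-C_Nh^2\ln(1/h)$ in $\mathcal L$.*

The next statement holds at fixed lattice parameters as the system grows.

**Result 4.** *For every $0<\delta\le1/2$ there is a constant $C_\delta$ with the following property. If $h\le1/C_\delta$ and all periods exceed $C_\delta$, then*

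$$
\frac{|E_1|}{N}\le Ch^2\omega\quad\text{for }\nu\le\tfrac12,\qquad
\frac{E_1}{N}\ge\frac{\omega}{C_\delta\ln(1/h)}\quad\text{for }\nu\ge\tfrac12+\delta .\tag{16}
$$

*Trial states.* The space $\mathcal L$ is nonzero for all $\nu\le1/2$. Indeed, we may multiply a Laughlin state for $2N$ flux quanta by $\prod_iF(z_i)$, where $F$ is an LLL function for the remaining flux. States in $S^{\otimes N}\mathcal L$ satisfy the hard-core constraint exactly. By Eq. (14), their energy is at most $CNh^2\omega$. By Result 2, no state lies below $-CNh^2\omega$. This proves the first parts of Eqs. (15) and (16).

*Distance from the LLL.* Write $z=(\xi,\eta)$, let $\nabla=(\partial_\xi,\partial_\eta-i\xi)$, and measure distances on the torus. Let $\Pi$ project onto the LLL, and set $\Pi^\perp=1-\Pi$. The hard-core constraint concerns values at points, so we use the norm

$$
\|f\|_*^2=\int dz\,\sup_{|z'-z|\le1}|f(z')|^2\ \ge\ \|f\|^2 .
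$$

The Gaussian decay of the kernel of $\Pi$ implies

$$
|\Pi f(z)|^2+|\nabla\Pi f(z)|^2\le C\int dz'\,e^{-|z-z'|}|f(z')|^2,\tag{17}
$$

and hence $\|\Pi f\|_*+\|\nabla\Pi f\|_*\le C\|f\|$.

We extend a lattice wavefunction by setting $\tilde\psi=e^{i\xi(\eta-hm)}\varphi_m(\xi_{jm})$ on the cell $[\xi_{jm},\xi_{j+1,m})\times[hm,hm+h)$. This preserves the norm and Eq. (9). Let $F$ be the LLL function that equals $P\varphi$ on the rows. On each cell,

$$
|\tilde\psi-F|\le|g_m(\xi_{jm})|+2h\sup_{\rm cell}|\nabla F| .
$$

We claim that the $*$-norm of the first term is controlled by Eq. (13). For a function $f$ on infinite wires, the Cauchy–Schwarz inequality in Fourier space gives

$$
\sup|f|^2\le C\ln(1/h)\,\langle f,(1+p^2+V_0)f\rangle ,
$$

where $V_0$ is $V$ without the phase $e^{ih\xi}$. The logarithm is the integral of $(1+p^2+p'^2)^{-1}$ over $p\in\mathbb R$, $|p'|\le\pi/h$. We apply this to $|g|$ times a smooth cutoff of fixed width and integrate over the position of the cutoff. Derivatives and differences of $|g|$ are bounded by the covariant ones of $g$. Thus

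$$
\|\tilde\psi-F\|_*^2\le C\ln(1/h)\langle g,(1+p^2+V)g\rangle+Ch^2\|\psi\|^2 .
$$

By Eq. (17), the same bound holds for $\Pi^\perp\tilde\psi=\Pi^\perp(\tilde\psi-F)$.

Now take a normalized hard-core state of energy $E$ and extend it in every coordinate. The result $\Psi$ is symmetric and vanishes whenever $z_i=z_j$. Applying the last bound and Eq. (13) to particle 1, at fixed $X=(z_2,\dots,z_N)$, gives

$$
\gamma:=\int dX\,\|\Pi_1^\perp\Psi(\cdot,X)\|_*^2\le C\ln(1/h)\left[\frac{E}{N\omega}+Ch^2\right].\tag{18}
$$

*Approximate double zeros.* Let $Z=(z_3,\dots,z_N)$. For $\Lambda\ge1$, let $\mathbf 1_\Lambda(z,Z)$ indicate that $\sum_{l\ge3}e^{-|z-z_l|}\le\Lambda$. We show that

$$
(N-1)\int dz\,dZ\;\mathbf 1_\Lambda\left(|\Pi_1\Pi_2\Psi|^2+|\Pi_1\Psi|^2+|\nabla_1\Pi_1\Psi|^2\right)(z,z,Z)\le C\Lambda\gamma .\tag{19}
$$

The function $\Gamma(z;z_1,Z)=\sup_{|z'-z|\le1}|\Pi_2^\perp\Psi(z_1,z',Z)|^2$ has integral $\gamma$. It is symmetric in the $N-1$ variables $(z_1,Z)$. Therefore

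$$
(N-1)\int dz\,dz_1\,dZ\;\mathbf 1_\Lambda(z,Z)\,e^{-|z-z_1|}\,\Gamma\le(\Lambda+1)\gamma .\tag{20}
$$

To see this, symmetrize the prefactor. It becomes a sum of $N-1$ exponentials with indicators, and this sum is at most $\Lambda+1$ whenever one of the indicators is nonzero.

Equations (17) and (20) bound the contributions of $\Pi_1\Pi_2^\perp\Psi$ and $\nabla_1\Pi_1\Pi_2^\perp\Psi$ on the diagonal by $C\Lambda\gamma$. The same holds for $\Pi_2^\perp\Psi$. Here we average $|\Pi_2^\perp\Psi(z_1,z_1,Z)|^2\le\Gamma(z;z_1,Z)$ over $|z-z_1|\le1/2$, noting that a shift of at most one changes $\Lambda$ by at most a factor $e$.

On the diagonal, $\Psi=0$ and exchange symmetry give

$$
\Pi_1\Pi_2\Psi=-\Pi_2^\perp\Psi-\Pi_1\Pi_2^\perp\Psi ,
$$

which bounds the first term of Eq. (19). Next, $\Pi_1\Pi_2\Psi(z,z,Z)$ is an LLL function of $z$ for twice the field. By symmetry, its covariant gradient is $2\nabla_1\Pi_1\Pi_2\Psi$. Cauchy's estimate bounds this gradient by the $L^2$ norm of the function on a disk of radius $1/2$, so its contribution is also at most $C\Lambda\gamma$. Writing $\Pi_1\Psi=\Pi_1\Pi_2\Psi+\Pi_1\Pi_2^\perp\Psi$ completes Eq. (19).

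*Proof of Result 3.* Set $\Phi=\Pi^{\otimes N}\Psi$, so that $\|\Psi-\Phi\|^2\le N\gamma$. Since $\Pi_3\cdots\Pi_N$ is a contraction, Eq. (19) with $\Lambda=N$ gives $\int|\Phi(z,z,Z)|^2\le C\gamma$.

This contact form acts on a finite-dimensional space, and its kernel is $\mathcal L$. The tori of area $4\pi N$ with periods of length at least one, together with their twists, form a compact family. The kernel has constant dimension on this family. The smallest positive eigenvalue therefore has a positive lower bound depending only on $N$, and

$$
\operatorname{dist}(\Psi,\mathcal L)^2\le C_N\gamma .
$$

With Eq. (18), this gives the stated weight in $\mathcal L$. The span of the three lowest states contains a state orthogonal to $\mathcal L$. For that state $\gamma\ge1/C_N$, which gives the bound on $E_3$.

For small $h$, all states in $S^{\otimes N}\mathcal L$ have energy below $E_3$. Their projection onto the doublet is thus an isomorphism, continuous in the twists. The doublet has the Chern number of $\mathcal L$, which proves Result 3.

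*Proof of Result 4.* By Eq. (18), it suffices to bound $\gamma$ from below by a positive number depending only on $\delta$. The idea is that an LLL function cannot have double zeros at a density above $1/(4\pi)$, whereas the particle density is at least $(1+2\delta)/(4\pi)$. Probabilities below refer to $|\Psi|^2$, and we write $F=\Pi_1\Psi(\cdot,X)$.

First, we show that most particles are well separated. Call a particle *isolated* if no other lies within a distance $s\le1$. If $|z-z_j|\le s$, then $F(z_j)=-\Pi_1^\perp\Psi(z_j,X)$ implies

$$
|\Psi(z,X)|\le2\sup|\Pi_1^\perp\Psi|+s\,\sup|\nabla F| ,
$$

with suprema over the unit disk around $z$. Particle 1 thus fails to be isolated with probability at most $C(\gamma+s^2)$. We fix $s$ so that $2Cs^2\le\delta/8$. If $\gamma>s^2$, we are done. Otherwise, Markov's inequality shows that, with probability at least $1/2$, all but a fraction $\delta/4$ of the particles are isolated. In such configurations, the isolated particles have density $n'\ge(1+3\delta/2)/(4\pi)$.

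Second, we show that many isolated particles have too many neighbors. For a large radius $R$ and periods exceeding $2R+2$, define

$$
U(z)=\max\{\ln(R/|z|),0\},\qquad I_i=2\sum_{j\ne i,\ j\ {\rm isolated}}U(z_i-z_j).
$$

The Fourier transform of $U$ is $2\pi[1-J_0(qR)]/q^2\ge0$, where $J_0$ is the Bessel function, and its integral is $\pi R^2/2$. Following Onsager [24], we smear each isolated particle over a circle of radius $s/2$. Positivity of the transform bounds the smeared interaction from below by its zero mode.

Smearing adds a self-energy $\ln(2R/s)$. By harmonicity, it changes a pair term only if $\big||z_i-z_j|-R\big|\le s$. Each particle has at most $CR/s$ such partners, and each term changes by at most $Cs/R$. The mean of $I_i$ over isolated particles is therefore at least

$$
\pi R^2n'-2\ln(2R/s)-C\ \ge\ (1+\delta)R^2/4
$$

for large $R$. Separation also gives $I_i\le CR^2/s^2$. Hence at least $\delta s^2N/C$ isolated particles satisfy

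$$
I_i\ge(1+\delta/2)R^2/4 .\tag{21}
$$

Again by separation, $\sum_{i\ \rm isolated}\sum_le^{-|z_i-z_l|}\le CN/s^2$. At least half of the particles just counted therefore also obey

$$
\sum_le^{-|z_i-z_l|}\le\Lambda_0:=C/(\delta s^4).\tag{22}
$$

Call an isolated particle *surrounded* if it satisfies Eqs. (21) and (22). By symmetry, particle 1 is surrounded with probability at least $\delta s^2/C$. This bound does not depend on $R$.

Third, we bound the same probability from above. Let particle 1 be surrounded at $z$, and let $z_j$ be the other isolated particles within distance $R$. Up to a gauge factor, $F=f(\zeta)e^{-|\zeta|^2/4}$, where $f$ is entire and $\zeta$ is a complex coordinate centered at $z$.

We subtract from $f$ the Hermite interpolation polynomial matching $f$ and $f'$ at the points $z_j$. These points are separated by $s$, so on $|\zeta|\le R$ the polynomial is bounded by its data times a constant $C_{R,s}$. The remainder has double zeros at the $z_j$. By Jensen's formula, its value at the center is at most $e^{-I_1}$ times its maximum on $|\zeta|=R$. Equation (21) then gives

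$$
|F(z)|^2\le2e^{-\delta R^2/4}\max_{|z'-z|=R}|F(z')|^2+C_{R,s}\sum_j\left(|F(z_j)|^2+|\nabla F(z_j)|^2\right).
$$

We integrate over all configurations in which particle 1 is surrounded. Covering the circle by $CR$ unit disks bounds the first term by $CRe^{-\delta R^2/4}$. By Eq. (22), every $z_j$ in the second term satisfies the cutoff in Eq. (19) with $\Lambda=e^R\Lambda_0$. Each $z_j$ contributes only for $z$ in a disk of area $\pi R^2$. Using $|\Psi|^2\le2|F|^2+2|\Pi_1^\perp\Psi|^2$, we arrive at

$$
\delta s^2/C\le CRe^{-\delta R^2/4}+C_{R,s,\delta}\,\gamma .
$$

We choose $R$, depending only on $\delta$, so that the first term on the right is at most half the left side. This bounds $\gamma$ from below and proves Result 4.

*Pinning of the filling.* Consider the ground states of $\mathcal H-(e_0+\mu\omega)\hat N$ over all particle numbers, with

$$
\frac{2Ch^2}{\delta}\le\mu<\frac{1}{C_\delta\ln(1/h)} .\tag{23}
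$$

By Eq. (16), the sector $N_*=\lfloor N_\phi/2\rfloor$ has grand-canonical energy at most $-(\mu-Ch^2)\omega N_*<0$. Every sector with $\nu\ge1/2+\delta$ has positive energy. Any sector has energy at least $-(\mu+Ch^2)\omega N$, so a ground state must have $N\ge(1-\delta)N_*$. Consequently $|\nu-1/2|\le\delta$ on all sufficiently large tori. The ratio of the two ends of the window (23) diverges as $h\to0$.

## VI. Conclusion

We have shown that two resonantly coupled, mismatched Rydberg lattices generate a homogeneous magnetic field for their low-energy excitations, with all dipolar hoppings included. The geometry is given in closed form, and the bounds are unaffected by sliding the rows. The lowest band is an arbitrarily flat Chern band. The ground-state doublet and many-body Chern number, found in Ref. [11] for small nearest-neighbor systems, hold here with long-range hopping for every particle number at sufficiently small $h$. The energy bounds and the pinning of the filling hold in the thermodynamic limit.

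The results have limits. They concern the ideal two-level model (1), with equal hopping strength in both lattices and no van der Waals terms. High accuracy requires a small flux per atom and a small energy scale, and our constants do not certify a particular experimental geometry. Moreover, Result 3 lets $h$ depend on $N$, and Result 4 is weaker than a spectral gap. The thermodynamic question raised in Ref. [11] is therefore answered at the level of energy density and filling, but not of a gapped phase. Uniform gaps have recently been proved for the fermionic Laughlin pseudopotential on the sphere [25,26]. A bosonic version that is stable under hard-core corrections and power-law tails would be the natural route to close this remaining step.
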